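\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\oT}{\overline{T}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Koszul line arrangements]{On Koszul line arrangements which are not fibers of supersolvable arrangements}
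\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Le, Lowen and McCullough recently found non--supersolvable complex line arrangements with Koszul Orlik--Solomon algebra, by taking fibers of linear fibrations of supersolvable arrangements. We show that this construction does not account for all Koszul line arrangements. Every arrangement lying between the reflection arrangements of $G(n,1,3)$ and $G(2n,1,3)$ is Koszul over all fields, free, and aspherical. We determine which of them are fibers of supersolvable matroids, realizable or not, and find exponentially many that are not. We also prove that an arbitrary Koszul arrangement of $d$ lines is free, provided one of its lines contains more than $d/2$ intersection points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Overview}

A complex hyperplane arrangement is called {\em Koszul} if its Orlik--Solomon algebra is a Koszul algebra. Over $\Q$, this means that the complement is a rational $K(\pi,1)$ space \cite{PY}. The classical examples are the supersolvable (fiber-type) arrangements. They are free and aspherical, they satisfy the lower central series formula, and they are Koszul; see \cite{OT}, \cite{T}, \cite{FR85}, \cite{SY}.

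Shelton and Yuzvinsky asked in \cite{SY} whether there are other examples; see also \cite[Problem 2.2]{FR00}. The first ones were found by Le, Lowen and McCullough \cite{LLM}, building on work of Falk and Proudfoot \cite{FP}. A modular flat $F$ of an arrangement gives rise to a linear fibration of the complement. The fiber is again an arrangement complement, and its matroid is the complete principal truncation $\oT_F(\M)$ of the original matroid $\M$. We will say that an arrangement is a {\em modular fiber} if its intersection lattice is the lattice of flats of $\oT_F(\M)$, for some supersolvable matroid $\M$, not necessarily realizable, and some modular flat $F$ of positive rank. Supersolvable arrangements are modular fibers, with $F$ of rank one. According to \cite{LLM}, all modular fibers are Koszul, and some of them are not supersolvable.

The other constructions in \cite{LLM} are based on parallel connections, and give nothing new in rank three. To our knowledge, all complex line arrangements known so far to be Koszul are modular fibers. This leaves the following form of the Shelton--Yuzvinsky problem: does the Koszul property of a line arrangement always come from a supersolvable matroid in this way? Our main goal is to show that it does not.

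\subsection{Results}

Let $\A$ be an arrangement of lines in $\C\PP^2$, with holonomy algebra $U$. The Koszul property amounts to the injectivity of one map of free $U$--modules. In Proposition \ref{prop:module}, we note that injectivity may be tested with coefficients in any non-zero $U$--module. This allows us to work over the holonomy algebra of a supersolvable subarrangement $\B\subseteq\A$, which is explicitly known.

When $\B$ has several modular points, its complement fibers in several ways. In Theorem \ref{th:fibers}, we remove from the complement any finite family of pairwise disjoint fibers, possibly belonging to different fibrations. We prove that the resulting arrangement is Koszul over every field, and free. The lower central series quotients of its group are torsion-free, with ranks given by the usual product formula (Corollary \ref{cor:lcs}). The complement is also aspherical (Theorem \ref{th:asph}). For this last assertion, and only for it, we use the recent preprint \cite{W} on Whitehead's asphericity conjecture.

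These results apply to all $2^{3n}$ arrangements lying between the full monomial arrangements of $G(n,1,3)$ and $G(2n,1,3)$. Such an arrangement is obtained by adding lines to three pencils. We show in Theorem \ref{th:main} that it is a modular fiber precisely when one of the pencils receives either no line or all $n$ available lines. The remaining arrangements realize exponentially many intersection lattices (Corollary \ref{cor:count}). The first of them has twelve lines (Example \ref{ex:twelve}).

Our last result concerns an arbitrary Koszul line arrangement $\A$. It is asked in \cite[Question 9.2]{LLM} whether Koszul arrangements must be free. In Theorem \ref{th:free}, we bound the number of intersection points on a line of $\A$ in terms of the roots of the characteristic polynomial. Together with a theorem of Abe \cite{Ab}, the bound gives a positive answer whenever some line contains more than $|\A|/2$ intersection points.

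\subsection{Questions}

We do not settle the question of freeness in general, and we do not know whether every Koszul arrangement is aspherical. Remark \ref{rem:test} describes non-free arrangements for which our methods leave the Koszul property undecided. Our new examples are defined over cyclotomic fields. Is every real Koszul line arrangement a modular fiber?

\section{A preliminary criterion}
\label{sec:prel}

Throughout, $\A$ is a finite set of lines in $\C\PP^2$, not all concurrent, and $M(\A)$ is its complement. Set $b_i=b_i(M(\A))$, so that $b_1=|\A|-1$, and
\[
\chi(\A;t)\coloneqq t^2-b_1t+b_2 .
\]
For $H\in\A$, let $n_H$ be the number of intersection points on $H$. We say that $\A$ is free if the corresponding central arrangement in $\C^3$ is free. In this case, the exponents are $1$ and the two roots of $\chi(\A;t)$; see \cite{OT}. We will need the following result.

\begin{theorem}\emph{(\cite{Ab})}\label{th:abe}
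For every $H\in\A$, we have $\chi(\A;n_H-1)\ge 0$. If equality holds for some $H$, then $\A$ is free.
\end{theorem}

Fix a field $\K$. The algebra $A=H^\bullet(M(\A),\K)$ is generated in degree one and vanishes above degree two. The Orlik--Solomon algebra of the central arrangement is the tensor product of $A$ with an exterior algebra on one generator. Hence, one of these algebras is Koszul if and only if the other is.

The vector space $V=H_1(M(\A),\K)$ is spanned by the meridians $x_H$, $H\in\A$, subject to the relation $\sum_H x_H=0$. The dual of the cup product identifies $R=H_2(M(\A),\K)$ with a subspace of $V\otimes V$. For an intersection point $p$, put $z_p=\sum_{H\ni p}x_H$. Choose any line $H_\infty\in\A$. Then the tensors
\begin{equation}\label{eq:rel}
[x_H,z_p]=x_H\otimes z_p-z_p\otimes x_H \qquad (p\notin H_\infty,\ H\ni p)
\end{equation}
span $R$. They form a basis, after one line $H\ni p$ is omitted for each $p$; see \cite{K}, \cite{OT}. The {\em holonomy algebra}, $U=U(\A)\coloneqq T(V)/(R)$, is the enveloping algebra of the holonomy Lie algebra $\h=\h(\A)$, which has the same presentation.

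Given a left $U$--module $L$, consider the complex
\begin{equation}\label{eq:cx}
R\otimes L\xrightarrow{\ d_L\ } V\otimes L\longrightarrow L ,
\end{equation}
where $d_L$ is the restriction of $a\otimes b\otimes v\mapsto a\otimes bv$, and the second map is the action. Set $Z(\A;L)\coloneqq\ker d_L$. For $L=U$, this complex is the linearization of the equivariant chain complex of the universal cover of $M(\A)$; see \cite{DP}. The next lemma is a standard fact on quadratic algebras; see \cite[Chapters 1 and 2]{PP}.

\begin{lemma}\label{lem:kos}
The following are equivalent:
\begin{enumerate}
\item The algebra $A$ is Koszul.
\item $Z(\A;U)=0$.
\item The Hilbert series of $U$ is $(1-b_1t+b_2t^2)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence of right $U$--modules $R\otimes U\to V\otimes U\to U\to\K\to 0$ is exact, as it is for every quadratic algebra. This gives $(2)\Leftrightarrow(3)$. The quadratic dual $U^!$ is the quadratic closure of $A$, so it surjects onto $A$. If $(2)$ holds, the above sequence is a linear resolution. Then $U$ and $U^!$ are Koszul, and $\dim U^!=1+b_1+b_2=\dim A$. Thus $A=U^!$ is Koszul. Conversely, if $(1)$ holds, then $A=U^!$, and \eqref{eq:cx} with $L=U$ is the Koszul resolution of $\K$.
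\end{proof}

We now replace $U$ by an arbitrary module. The argument combines the usual tensor product trick with the principle that injectivity lifts along an adic filtration, for which see Strebel \cite{St}.

\begin{prop}\label{prop:module}
If $Z(\A;L)=0$ for some non-zero $U$--module $L$, then $\A$ is Koszul over $\K$.
\end{prop}

\begin{proof}
Let $\h$ act on $L\otimes U$ by $x(v\otimes u)=xv\otimes u+v\otimes xu$. Decompose $L\otimes U$ according to the degree in $U$. Take $0\ne\rho\in R\otimes L\otimes U$, with lowest non-zero component $\rho_q\in R\otimes L\otimes U_q$. The component of $d_{L\otimes U}(\rho)$ in $V\otimes L\otimes U_q$ is $(d_L\otimes\mathrm{id})(\rho_q)$, which is non-zero. Therefore, $Z(\A;L\otimes U)=0$.

Pick $0\ne v\in L$. The $U$--linear map $U\to L\otimes U$, $u\mapsto u\cdot(v\otimes 1)$, is injective. Indeed, if $u_q$ is the highest non-zero component of $u$, then the highest component of the image is $v\otimes u_q$. It follows that $Z(\A;U)=0$, and Lemma \ref{lem:kos} applies.
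\end{proof}

Next, we add one line. Let $\A=\A'\cup\{H\}$, with $H\notin\A'$, and set $H^\circ=H\cap M(\A')$. The inclusion of complements induces a surjection $U(\A)\to U(\A')$, which kills $x_H$. In this way, every $U(\A')$--module $L$ becomes a $U(\A)$--module. The inclusion $H^\circ\subseteq M(\A')$, followed by the action, gives a map
\begin{equation}\label{eq:mu}
\mu_H\colon H_1(H^\circ,\K)\otimes L\longrightarrow L .
\end{equation}

\begin{lemma}\label{lem:add}
If $Z(\A';L)=0$ and $\mu_H$ is injective, then $Z(\A;L)=0$.
\end{lemma}

\begin{proof}
Choose $H_\infty\in\A'$. When forming the basis \eqref{eq:rel}, omit a line of $\A'$ at each point. We see that the kernel of the natural map $R\to R'$ has basis $[x_H,z_p]$, where $p$ runs through the intersection points of $H$ off $H_\infty$. The images $z'_p\in V'$ of these $z_p$ are the classes of small loops in $H^\circ$ around the points $p$. Those loops form a basis of $H_1(H^\circ,\K)$.

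An element $\rho\in Z(\A;L)$ maps to $Z(\A';L)=0$, so $\rho=\sum_p[x_H,z_p]\otimes v_p$. Since $x_H$ acts as zero on $L$, we get
\[
0=d_L(\rho)=x_H\otimes\sum\nolimits_p z'_pv_p .
\]
The injectivity of $\mu_H$ forces all $v_p$ to vanish.
\end{proof}

\section{Removal of disjoint fibers}
\label{sec:fibers}

An intersection point $v$ of a line arrangement $\B$ is {\em modular} if every other intersection point is joined to $v$ by a line of $\B$. The arrangement is supersolvable exactly when it has a modular point. Projection from $v$ then makes $M(\B)$ a locally trivial bundle over a punctured sphere \cite{T}. The fibers are the curves $H^\circ=H\cap M(\B)$, for the lines $H\notin\B$ through $v$.

The following lemma rests on the semidirect product decomposition of $\h(\B)$, due to Jambu \cite{J}. We include the short argument.

\begin{lemma}\label{lem:ss}
Let $v$ be a modular point of $\B$, and set $L=U(\B)$. Then $Z(\B;L)=0$. For every line $H\notin\B$ through $v$, the map $\mu_H$ is injective, and $b_1(H^\circ)$ is a root of $\chi(\B;t)$.
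\end{lemma}

\begin{proof}
Choose $H_\infty$ through $v$. Let $s_1,\dots,s_a$ be the meridians of the other lines through $v$, and let $y_1,\dots,y_b$ be the meridians of the lines missing $v$. Together, they form a basis of $V$. Each intersection point off $H_\infty$ lies on exactly one line of $\B$ through $v$. Omitting this line in \eqref{eq:rel}, we obtain a basis of $R$ with $ab$ elements. The corresponding relations read
\[
[s_i,y_j]=[y_j,z_{p(i,j)}-s_i],
\]
where $p(i,j)$ is the common point of the lines with meridians $s_i$ and $y_j$. The right-hand sides involve only the $y$'s. Hence they define $a$ derivations of the free Lie algebra on the $y$'s, and $\h(\B)$ is the semidirect product of this Lie algebra with the free Lie algebra on the $s$'s. By the Poincar\'e--Birkhoff--Witt theorem, multiplication gives a linear isomorphism
\begin{equation}\label{eq:pbw}
\K\langle y_1,\dots,y_b\rangle\otimes\K\langle s_1,\dots,s_a\rangle\xrightarrow{\ \cong\ } U(\B).
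\end{equation}
We have $\chi(\B;t)=(t-a)(t-b)$, so \eqref{eq:pbw} and Lemma \ref{lem:kos} yield $Z(\B;L)=0$.

By modularity, $H$ meets the $b$ lines missing $v$ in $b$ distinct points. Thus $b_1(H^\circ)=b$, and $\mu_H$ is the map $(u_1,\dots,u_b)\mapsto\sum_j y_ju_j$. It is injective by \eqref{eq:pbw}.
\end{proof}

\begin{theorem}\label{th:fibers}
Let $\B$ be a supersolvable line arrangement, and let $\A\supseteq\B$ satisfy the following conditions:
\begin{enumerate}
\item Each line of $\A\setminus\B$ passes through some modular point of $\B$.
\item Any two lines of $\A\setminus\B$ meet on a line of $\B$.
\end{enumerate}
Then $\A$ is Koszul over every field, and free. For any $H\in\A\setminus\B$, the exponents are $(1,\,n_H-1,\,|\A|-n_H)$.
\end{theorem}

\begin{proof}
Take $L=U(\B)$, and add the lines of $\A\setminus\B$ one at a time. By $(2)$, the curve $H^\circ$ considered at each step is $H\cap M(\B)$. So the map $\mu_H$ does not depend on the lines added before $H$. It is injective, by $(1)$ and Lemma \ref{lem:ss}. Starting from $Z(\B;L)=0$ and applying Lemma \ref{lem:add} repeatedly, we find that $Z(\A;L)=0$. By Proposition \ref{prop:module}, $\A$ is Koszul.

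Supersolvable arrangements are free, so suppose that $\A\ne\B$. For $H\in\A\setminus\B$, put $\ell_H=b_1(H^\circ)=n_H-1$. Adding $H$ raises $b_1$ by $1$ and $b_2$ by $\ell_H$. Consequently,
\[
\chi(\A;t)=\chi(\B;t)-\sum_{H\in\A\setminus\B}(t-\ell_H).
\]
Let $\ell$ be the largest of the numbers $\ell_H$. Since $\chi(\B;\ell)=0$, we get $\chi(\A;\ell)=-\sum_H(\ell-\ell_H)\le 0$. By Theorem \ref{th:abe}, equality holds and $\A$ is free. Moreover, all $\ell_H$ are equal to $\ell$, and the second root of $\chi(\A;t)$ is $|\A|-1-\ell$.
\end{proof}

\begin{corollary}\label{cor:lcs}
Let $\A$ be as in Theorem \ref{th:fibers}, and $G=\pi_1(M(\A))$. The lower central series quotients of $G$ are free abelian groups, and their ranks $\phi_k$ satisfy
\[
\prod_{k\ge1}(1-t^k)^{\phi_k}=1-b_1t+b_2t^2 .
\]
\end{corollary}

\begin{proof}
Let $\h_\Z$ be the holonomy Lie algebra over $\Z$. By Lemma \ref{lem:kos} and the Poincar\'e--Birkhoff--Witt theorem, the dimensions of the graded pieces of $\h_\Z\otimes\K$ satisfy the displayed formula, for every field $\K$. In particular, they do not depend on $\K$, so $\h_\Z$ is torsion-free. The natural surjection $\h_\Z\to\gr G$ is an isomorphism over $\Q$, by \cite{K}. Hence it is an isomorphism.
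\end{proof}

To pass from the rational statement to asphericity, we use the solution of Whitehead's problem given in \cite{W}: {\em every connected subcomplex of a contractible two-dimensional CW-complex is aspherical.}

\begin{theorem}\label{th:asph}
If $\A$ is as in Theorem \ref{th:fibers}, then $M(\A)$ is aspherical.
\end{theorem}

\begin{proof}
Set $Y=M(\B)$. Projection from a modular point is a bundle with aspherical base and fiber. Therefore the universal cover $\widetilde Y$ is contractible, and $\pi_1(H^\circ)\to\pi_1(Y)$ is injective for each $H\in\A\setminus\B$. The curves $H^\circ$ are closed in $Y$ and pairwise disjoint. So their preimage in $\widetilde Y$ is a closed submanifold of real codimension two, with contractible components.

Let $X$ be the complement of this submanifold. It is a connected covering space of $M(\A)$. Since $M(\A)$ is a smooth affine surface, $X$ is homotopy equivalent to a two-dimensional CW-complex $K$. A tubular neighborhood of each removed component is the product of a disk with a contractible space. Thus, up to homotopy, $\widetilde Y$ is obtained from $X$ by attaching one $2$-cell along a meridian of each component. We conclude that $K$ is a subcomplex of a contractible two-dimensional complex. Hence $K$, and with it $M(\A)$, is aspherical.
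\end{proof}

\section{Monomial arrangements and modular fibers}
\label{sec:mono}

Fix $n\ge1$ and $\zeta=e^{\pi\sqrt{-1}/n}$. Let $u_1,u_2,u_3$ be homogeneous coordinates, with indices read modulo $3$. Consider the lines
\[
C_i=\{u_i=0\},\qquad H^i_a=\{u_{i+1}=\zeta^au_{i+2}\}\quad(a\in\Z/2n).
\]
The lines $H^i_a$ pass through the vertex $v_i=C_{i+1}\cap C_{i+2}$, and meet $C_i$ in distinct points. The lines $H^1_a,H^2_b,H^3_c$ are concurrent if and only if $a+b+c=0$.

The full monomial arrangement $\B_n$ consists of $C_1,C_2,C_3$ and the lines $H^i_a$ with $a$ even. Its equation is
\[
u_1u_2u_3(u_1^n-u_2^n)(u_2^n-u_3^n)(u_3^n-u_1^n)=0 .
\]
For $n\ge2$, it is the reflection arrangement of $G(n,1,3)$. Let $O\subseteq\Z/2n$ be the set of odd classes. The arrangements between $\B_n$ and $\B_{2n}$ are indexed by triples $S=(S_1,S_2,S_3)$ of subsets of $O$:
\[
\A(S)\coloneqq\B_n\cup\{H^i_a\mid 1\le i\le 3,\ a\in S_i\}.
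\]
We write $\Pi_i$ for the set of lines $H^i_a$ that belong to $\A(S)$.

\begin{corollary}\label{cor:mono}
For every $S$, the arrangement $\A(S)$ is Koszul over all fields, aspherical, and free with exponents $(1,\ 2n+1,\ n+1+|S_1|+|S_2|+|S_3|)$.
\end{corollary}

\begin{proof}
All three vertices are modular points of $\B_n$, and the exponents of $\B_n$ are $(1,n+1,2n+1)$. Two added lines from the same pencil meet at a vertex. Two added lines from different pencils meet on a line of $\B_n$, because the sum of two odd classes is even. Each added line meets $\B_n$ in $2n+2$ points. Now apply Theorems \ref{th:fibers} and \ref{th:asph}.
\end{proof}

To compare these arrangements with the examples from \cite{LLM}, we recall some matroid terminology; see \cite{Br} and \cite[Section 2]{LLM}. Let $\M$ be a simple matroid on the ground set $E$. A flat $F$ is {\em modular} if $\rk F+\rk G=\rk(F\vee G)+\rk(F\cap G)$ for all flats $G$. Equivalently, $F$ meets every flat $G$ with $\rk F+\rk G>\rk\M$. If $F$ is modular and $X$ is any flat, then $F\cap X$ is modular in the restriction $\M|X$. The matroid $\M$ is supersolvable if and only if it has rank zero, or has a modular flat $X$ of corank one such that $\M|X$ is supersolvable.

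Let $F$ be modular, of positive rank. The flats of $\oT_F(\M)$ are the flats of $\M$ which either are disjoint from $F$ or contain $F$. Those of the first kind keep their rank. For those of the second kind, the rank drops by $\rk F-1$.

\begin{lemma}\label{lem:part}
Let $\A$ be a line arrangement which is a modular fiber. Then there are a line $H_\infty\in\A$ and a partition $\A\setminus\{H_\infty\}=P\sqcup Q$, with $Q\ne\emptyset$, such that
\begin{equation}\label{eq:part}
\parbox{0.8\textwidth}{every intersection point off $H_\infty$ which lies on a line of $Q$ lies on exactly one line of $P$.}
\end{equation}
\end{lemma}

\begin{proof}
If $\A$ has a modular point $v$, choose $H_\infty$ through $v$. Let $P$ consist of the other lines through $v$, and $Q$ of the lines missing $v$.

Otherwise, identify the lattice of $\A$ with that of $\oT_F(\M)$, where $\M$ is simple and supersolvable, of the least possible rank $r$. Then $\rk F=r-2$. Also $\rk F\ge2$, since $\A$ is not supersolvable. Let $H_\infty$ be the line corresponding to $F$. The other lines correspond to the elements of $E\setminus F$. The intersection points off $H_\infty$ correspond to the rank two flats of $\M$ disjoint from $F$.

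Let $X$ be a modular flat of corank one, with $\M|X$ supersolvable. Put $P=X\setminus F$ and $Q=E\setminus(X\cup F)$. A rank two flat not contained in $X$ meets $X$ in exactly one element. This proves \eqref{eq:part}.

Suppose that $Q=\emptyset$. Then $F\not\subseteq X$, so $F'=F\cap X$ is a modular flat of $\M|X$, of rank $r-3\ge1$. The matroid $\oT_{F'}(\M|X)$ has rank three. Its atoms are $F'$ and the elements of $X\setminus F=E\setminus F$. Its rank two flats disjoint from $F'$ are exactly the rank two flats of $\M$ disjoint from $F$. These data determine the lattice: two elements span a flat containing the distinguished atom precisely when no rank two flat disjoint from that atom contains them both. So $\oT_{F'}(\M|X)$ and $\oT_F(\M)$ have isomorphic lattices, which contradicts the choice of $r$.
\end{proof}

\begin{theorem}\label{th:main}
The arrangement $\A(S)$ is a modular fiber if and only if one of the sets $S_i$ is empty or equal to $O$. In particular, for every $n\ge2$, there are arrangements between $\B_n$ and $\B_{2n}$ which are Koszul and are not modular fibers.
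\end{theorem}

\begin{proof}
If $S_i=O$, then $v_i$ is a modular point, and $\A(S)$ is supersolvable.

If one of the sets is empty, say $S_3$, we use a subarrangement of a Dowling arrangement, in the spirit of \cite{LLM}. Let $\D$ be the arrangement in $\C^4$, with coordinates $(u_1,u_2,u_3,w)$, formed by the hyperplanes of $\B_n$, the hyperplane $w=0$, and the hyperplanes
\[
w=\zeta^{-a}u_2\ \ (a\in S_1),\qquad w=\zeta^bu_1\ \ (b\in S_2),\qquad w=\zeta^cu_3\ \ (c\in O).
\]
All the exponents above are odd. So any two hyperplanes involving $w$ intersect inside a hyperplane of $\B_n$. Thus $\B_n$ is a modular flat of corank one, and $\D$ is supersolvable.

Let $F$ be the rank two flat consisting of the hyperplanes that contain $\{u_3=w=0\}$. To see that $F$ is modular, take a vector $\xi$ spanning a one-dimensional intersection of hyperplanes of $\D$. We must find a hyperplane of $F$ containing $\xi$. This is clear if $u_3w$ vanishes at $\xi$. If not, the binomial equations of $\D$ satisfied by $\xi$ link the coordinate $w$ to the coordinate $u_3$; for otherwise we could rescale $w$, and all coordinates linked to it, while keeping $u_3$ fixed. It follows that $w^n=-u_3^n$ at $\xi$, as needed. Now the plane $u_3=w=1$ gives a fiber of the fibration defined by $F$, and $\D$ cuts out on it the affine part of $\A(S)$, with $C_3$ at infinity. By \cite[Theorem 2.1]{FP}, the lattice of $\A(S)$ is that of the complete principal truncation of $\D$ along $F$.

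For the converse, assume that $\emptyset\ne S_i\ne O$ for all $i$, and that $H_\infty$, $P$, $Q$ are as in Lemma \ref{lem:part}. For points off $H_\infty$, condition \eqref{eq:part} has three consequences.
\begin{enumerate}
\item[(a)] A triple point lies on either zero or two lines of $Q$.
\item[(b)] A double point lies on at most one line of $Q$.
\item[(c)] At a vertex, either all lines are in $P$, or exactly one is.
\end{enumerate}
We also record three properties of $\A(S)$, where $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item[(d)] The line $C_i$ meets each line of $\Pi_i$ in a double point.
\item[(e)] Each line of $\Pi_i$ meets some even line of $\Pi_j$ in a triple point, whose third line is in $\Pi_k$. An even line of $\Pi_i$ meets all even lines of $\Pi_j$ in this way.
\item[(f)] There are two double points formed by a line of $\Pi_i$ and a line of $\Pi_j$, such that the four lines involved are distinct.
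\end{enumerate}
For an odd line, (e) holds since $S_k\ne\emptyset$. To get (f), fix $c\in O\setminus S_k$, and solve $a+b+c=0$ once with $a\in S_i$ and $b$ even, and once with $b\in S_j$ and $a$ even. Then use the points $H^i_a\cap H^j_b$.

\smallskip
{\em Case 1: $H_\infty$ is a coordinate line, say $C_3$.} The points in (e) and (f) are off $H_\infty$. We claim that if one pencil $\Pi_k$ is contained in $P$, then all three are. Indeed, by (a) and (e), all even lines of $\Pi_i\cup\Pi_j$ lie in the same block of the partition, and the odd lines lie in that block too. By (b) and (f), this block is not $Q$.

The vertex $v_3$ is off $H_\infty$, and the lines through it are $C_1$, $C_2$ and those of $\Pi_3$. If they are all in $P$, the claim gives $Q=\emptyset$, which is impossible. So exactly one of them is in $P$, and we may assume that $C_1\in Q$. By (b) and (d), $\Pi_1\subseteq P$. The claim then gives $\Pi_3\subseteq P$. This is a contradiction, as $|\Pi_3|\ge2$.

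\smallskip
{\em Case 2: $H_\infty$ belongs to a pencil, say $\Pi_1$.} Now both $v_2$ and $v_3$ are off $H_\infty$. If all lines through these two vertices were in $P$, then (a) and (e) would give $Q=\emptyset$. So we may assume that exactly one line through $v_3$ is in $P$.

Suppose first that $C_2\in P$. Then $C_1\in Q$ and $\Pi_3\subseteq Q$. Since $C_1$ passes through $v_2$, at most one line of $\Pi_2$ is in $P$. On the other hand, (b) and (f), applied to $\Pi_2$ and $\Pi_3$, produce two such lines.

Suppose finally that $C_2\in Q$. Then $\Pi_2\subseteq P$, by (b) and (d). Applying (c) at $v_2$, we get $C_1\in P$, and therefore $\Pi_3\subseteq Q$. By (a) and (e), every line of $\Pi_1\setminus\{H_\infty\}$ is in $Q$. One of the two double points given by (f) for $\Pi_1$ and $\Pi_3$ is off $H_\infty$. It lies on two lines of $Q$, contrary to (b).
\end{proof}

\begin{corollary}\label{cor:count}
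For $n\ge 2$, there are at least $(2^n-2)^3/(6n)^4$ non-isomorphic intersection lattices of arrangements with at most $6n$ lines which are Koszul, free and aspherical, and are not modular fibers.
\end{corollary}

\begin{proof}
There are $(2^n-2)^3$ triples $S$ with $\emptyset\ne S_i\ne O$ for all $i$. For these, $|\A(S)|\le 6n$, and the vertices are the only points of multiplicity greater than three. So a lattice isomorphism from $\A(S)$ to $\A(S')$ permutes the coordinate lines. Moreover, the images of two lines through a triple point determine the image of the third.

Starting from $H^1_0$, $H^1_2$, $H^2_0$, and repeatedly taking the third line through a triple point, we reach all even lines. If we also start from one odd line of $\Pi_1$, we reach all odd lines of $\Pi_2$ and $\Pi_3$, and then those of $\Pi_1$. Hence, for a fixed $S$, the triple $S'$ is determined by the images of four lines. This leaves at most $(6n)^4$ possibilities.
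\end{proof}

\begin{example}\label{ex:twelve}
Take $n=2$ and $S_1=S_2=S_3=\{1\}$. With $i=\sqrt{-1}$, the arrangement has equation
\[
xyz(x^2-y^2)(y^2-z^2)(z^2-x^2)(x-iy)(y-iz)(z-ix)=0 .
\]
It has $12$ lines, $3$ points of multiplicity five, $7$ triple points and $15$ double points. It is Koszul and aspherical, with exponents $(1,5,6)$, and $\prod_k(1-t^k)^{\phi_k}=(1-5t)(1-6t)$. It is not a modular fiber.
\end{example}

\begin{remark}
There are also examples in each rank $r>3$. Start with $\A(S)$, viewed in $\C^3$. For $k=4,\dots,r$, introduce a coordinate $u_k$ and add the hyperplanes defined by $u_k\prod_{j<k}(u_k^n-u_j^n)=0$. At each step, the previous arrangement is a modular flat of corank one. So the result is aspherical, by \cite{T}, and Koszul over $\Q$, by \cite[Corollary 3.6]{FP}. If $G$ is a flat of $\oT_F(\M)$, then the restriction to $G$ is either $\M|G$ or $\oT_F(\M|G)$. Thus localizations of modular fibers are modular fibers. In particular, the new arrangement is not a modular fiber when $\A(S)$ is not.
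\end{remark}

\section{Freeness issues}
\label{sec:free}

We return to an arbitrary line arrangement. The key step below is a graded counterpart of a theorem of M\"ucksch \cite[Theorem 4.2]{Mu}, which says that the group of a restriction of an aspherical rank three arrangement injects into the group of the decone.

\begin{theorem}\label{th:free}
Let $\A$ be a line arrangement which is Koszul over $\Q$. Then the roots $\alpha\le\beta$ of $\chi(\A;t)$ are real, and $n_H-1\le\beta$ for all $H\in\A$. If $n_H-1\ge\alpha$ for some $H\in\A$, then $\A$ is free. In particular, this happens when $n_H>|\A|/2$ for some $H$.
\end{theorem}

\begin{proof}
The Hilbert series $(1-b_1t+b_2t^2)^{-1}$ of $U$ has non-negative coefficients. By Pringsheim's theorem, its radius of convergence is a pole. So both roots are real, and the radius is $1/\beta$.

Fix $H$, choose $H_\infty\ne H$, and let $p_1,\dots,p_\ell$ be the intersection points of $H$ off $H_\infty$, where $\ell=n_H-1$. Write $x=x_H$ and $z_i=z_{p_i}$. The tensors $r_i=[x,z_i]$ are part of a basis of $R$. Let $W\subseteq U$ be the subalgebra generated by $x,z_1,\dots,z_\ell$. Then $x$ is central in $W$. Also, $W$ is the enveloping algebra of a Lie subalgebra of $\h$, so it is a direct summand of $U$ as a right $W$--module. Therefore
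\begin{equation}\label{eq:cap}
Ux\cap W=Wx .
\end{equation}

We claim that the $\ell^q$ words of length $q$ in $z_1,\dots,z_\ell$ are linearly independent modulo $Wx$. This is clear for $q=0$. For $q>0$, suppose that $\sum_iz_iw_i=xw$, where $w\in W$ and each $w_i$ is a linear combination of words of length $q-1$. The element
\[
c=\sum\nolimits_i z_i\otimes w_i-x\otimes w\in V\otimes U
\]
is a cycle in \eqref{eq:cx}, so $c=d_U(\rho)$ for some $\rho\in R\otimes U$. Since $x$ is central in $W$ and $d_U$ is right $U$--linear,
\[
d_U\Big(\sum\nolimits_i r_i\otimes w_i\Big)=x\otimes xw-\sum\nolimits_i z_i\otimes xw_i=-cx=-d_U(\rho x).
\]
By Lemma \ref{lem:kos}, $d_U$ is injective. Hence $\sum_ir_i\otimes w_i=-\rho x$, and each $w_i$ lies in $Ux$. By \eqref{eq:cap} and induction, all coefficients of the $w_i$ vanish. This proves the claim.

It follows that $\dim U_q\ge\ell^q$ for all $q$, whence $\ell\le\beta$. If also $\ell\ge\alpha$, then $\chi(\A;\ell)\le0$, and $\A$ is free by Theorem \ref{th:abe}. Finally, $n_H>|\A|/2$ implies that $\ell\ge(|\A|-1)/2=(\alpha+\beta)/2\ge\alpha$.
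\end{proof}

\begin{example}
Condition $(2)$ in Theorem \ref{th:fibers} cannot be dropped. Let $\B$ be the triangle $xyz=0$, and add the lines $x=y$, $y=z$ and $z=2x$. Each of them passes through a modular point of $\B$. The resulting arrangement has $\chi(t)=t^2-5t+7$, with no real roots. By Theorem \ref{th:free}, it is not Koszul over $\Q$.
\end{example}

\begin{remark}\label{rem:test}
The lines of $\B_{2n}$ missing from $\A(S)$ are all odd, so no three of them from different pencils are concurrent. The opposite situation gives a test case for \cite[Question 9.2]{LLM}. For $N\ge7$ odd, delete from $\B_N$ the three lines through $(1:1:1)$. Deletion and restriction give
\[
\chi(t)=(t-N-1)(t-2N+2)+1 .
\]
The roots are real and irrational, so this arrangement is not free. They are larger than $N+1$, while every line has at most $N+2$ intersection points. Thus Theorem \ref{th:free} gives no obstruction. Question: is this arrangement Koszul?
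\end{remark}

\end{document}
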